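\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}\newcommand{\F}{\mathbb F}
\newcommand{\M}{\mathcal M}\newcommand{\ind}{\operatorname{ind}}
\newcommand{\diag}{\operatorname{diag}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Reductions of crystalline representations of fractional slope over ramified fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A conjecture of Breuil, Buzzard and Emerton says that a two-dimensional crystalline representation of $G_{\Q_p}$ of even weight and fractional slope has irreducible reduction. We study the corresponding families over a $p$-adic field $K$: the Hodge filtration is fixed and rational, and the Frobenius eigenvalue varies. We prove a universality theorem. Any finite table of reductions which respects one sign symmetry occurs in such a family. This holds in weight $2$ over every sufficiently ramified field, and in all weights at once over suitable Kummer extensions. In particular, the extension of the conjecture to $p$-adic fields is false. For odd $p$ and tame fields of odd degree, the slopes at which every member of a weight $2$ family can have reducible reduction are exactly those with odd denominator.
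\end{abstract}
\maketitle

\section{Introduction}

Let $p$ be a prime. This paper asks which patterns can occur among the mod $p$ reductions of a family of two-dimensional crystalline representations, when the base field is allowed to ramify.

Over $\Q_p$, the irreducible such representations are the twists of the $V_{k,a_p}$, and their semisimplified reductions $\bar V_{k,a_p}$ follow rigid patterns wherever they have been computed. Small weights are treated in \cite{Bre}, large slopes in \cite{BLZ,BL}, and slopes in $(0,1)$ in \cite{BG09}. Bhattacharya, Ghate and Vangala \cite{BGV} give tables for fractional slopes less than $p-1$, under some restrictions on the weight. Rozensztajn \cite{Roz} describes the shape of the locus of $a_p$ with a given reduction. Families over unramified fields are computed in \cite{Dou,Guz}.

The central prediction is the conjecture of Breuil, Buzzard and Emerton \cite[Conjecture 4.1.1]{BG16}: if $k$ is even and the slope is not an integer, then $\bar V_{k,a_p}$ is irreducible. Cases of small slope are proved in \cite{Ars,BGV}. Liu, Truong, Xiao and Zhao \cite{LTXZ} exclude very generic reducible reductions for $p\ge 11$ and all slopes; see also \cite{Wan}. One would like to know whether this rigidity is a general feature of integral $p$-adic Hodge theory. We show that it is not.

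We need some notation. Fix $q=p^f$. Let $K\subset\bar\Q_p$ be a finite extension of $\Q_p$ with residue field $\F_q$, ramification index $e$, uniformizer $\pi$ and maximal unramified subfield $K_0$. We normalize the valuation by
\[ v(\pi)=1,\qquad\text{so that } v(p)=e.\]
Let $k\ge2$, $h=k-1$ and $\delta=N_{K/\Q_p}(-\pi)$. A \emph{filtration} $F$ is a choice of a line $F_\iota\subset\bar\Q_pe_1\oplus\bar\Q_pe_2$ for each embedding $\iota:K\to\bar\Q_p$. It is \emph{defined over $L$} if the field $L$ contains all the $\iota(K)$ and all the lines are $L$-rational.

For $\alpha\in\bar\Q_p^\times$, define a filtered $\varphi$-module $D(\alpha,F)=\bigoplus_{j=0}^{f-1}D_j$ as follows. Each $D_j$ is $\bar\Q_pe_1\oplus\bar\Q_pe_2$, with $K_0$ acting through the $j$-th power $\sigma_j$ of Frobenius. The map $\varphi:D_j\to D_{j-1}$ is the identity for $j\geq1$, and
\[\varphi:D_0\to D_{f-1}\quad\text{is}\quad\diag(\alpha,\delta^h/\alpha).\]
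At $\iota$ the filtration has jumps $0$ and $h$, with $\mathrm{Fil}^h=F_\iota$. If $D(\alpha,F)$ is admissible, let $V(\alpha,F)$ be the representation of $G_K$ with $D_{\rm cris}(V(\alpha,F)^*)=D(\alpha,F)$, and let $\bar V(\alpha,F)$ be its semisimplified reduction. For $K=\Q_p$, $\pi=-p$ and $F=\langle e_1+e_2\rangle$, this is the family $V_{k,a_p}$ with $a_p=\alpha+p^h/\alpha$. In the range $v(a_p)<h/2$ and for odd $p$, the conjecture is therefore the case $K=L=\Q_p$ of the following statement.

\begin{quote}
$(*)$ If $p$ and $h[K:\Q_p]$ are odd, $F$ is defined over $L$, $D(\alpha,F)$ is admissible and $v(\alpha)\notin v(L^\times)$, then $\bar V(\alpha,F)$ is irreducible.
\end{quote}
The rationality of $F$ prevents the filtration from carrying the fractional part of the slope.

Let $\omega$ be the mod $p$ character $g\mapsto g(\pi^{1/(q-1)})/\pi^{1/(q-1)}$ of $G_K$, and let $\omega_2$ be the character of inertia defined in the same way by $\pi^{1/(q^2-1)}$. For $q+1\nmid c$, write $\ind(\omega_2^c)$ for the irreducible representation with determinant $\omega^c$ and inertial characters $\omega_2^c,\omega_2^{qc}$. Write $\mu_\lambda$ for the unramified character with value $\lambda$ on geometric Frobenius. The determinant of $\bar V(\alpha,F)$ is $\omega^a$, where
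\[ a\equiv he\,\frac{q-1}{p-1}\pmod{q-1},\qquad 0\le a<q-1.\]
We call $a$ the \emph{type} of $(K,k)$. We say that $(K,k)$ is \emph{$e_0$-large} if one of the following holds:
\begin{enumerate}
\item[(A)] $k=2$ and $e\ge e_0$;
\item[(B)] $k\ge2$ is arbitrary, $\pi^e=-p$, and $p^{e_0}\mid e$.
\end{enumerate}

\begin{theorem}\label{thm:odd}
Let $s=l/m>0$ with $m$ odd. There is an $e_0$ with the following property. For every $e_0$-large pair $(K,k)$, there is a filtration $F$ defined over the Galois closure of $K$ such that, for \emph{every} $\alpha$ with $v(\alpha)=s$, the module $D(\alpha,F)$ is admissible and
\[\bar V(\alpha,F)\simeq\mu_t\,\omega^a\oplus\mu_{t^{-1}},\qquad t=\overline{\alpha^m/\pi^l}.\]
\end{theorem}

If $K$ is tame, its Galois closure has value group $\Z$. So $(*)$ fails, for instance at slope $1/3$, already for Barsotti--Tate representations. In case (B), the value group of the Galois closure lies in $\frac1{p-1}\Z[1/p]$. Taking for $m$ a prime larger than $p$, we get a single field of odd degree over which $(*)$ fails in every even weight.

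Much more is true. The family always has the symmetry
\begin{equation}\label{eq:sym}
V(-\alpha,F)\simeq V(\alpha,F)\otimes\mu_{-1}.
\end{equation}
Call a rational function \emph{odd} if it has the form $t\,R_0(t^2)$. The next result says that one may write down a table of reductions in advance, provided its entries respect \eqref{eq:sym}.

\begin{theorem}\label{thm:table}
Fix a type $a$ and disjoint compact intervals $I_1,\dots,I_g\subset(0,\infty)$, which may be points. Attach to each $I_i$ an entry of one of two kinds:
\begin{enumerate}
\item[$(i)$] $\ind(\omega_2^{c})$, where $c\equiv a\bmod(q-1)$ and $q+1\nmid c$;
\item[$(ii)$] $\mu_{R(t)}\,\omega^{a-j}\oplus\mu_{R(t)^{-1}}\,\omega^{j}$, where $I_i=\{l/m\}$ with $m$ odd, $t=\overline{\alpha^m/\pi^l}$, $j\in\Z$, and $R\in\bar\F_p(t)^\times$ is odd.
\end{enumerate}
There is an $e_0$ with the following property. For every $e_0$-large pair of type $a$, there is a single filtration $F$, defined over an unramified extension of the Galois closure of $K$, such that $D(\alpha,F)$ is admissible and $\bar V(\alpha,F)$ is the $i$-th entry whenever $v(\alpha)\in I_i$. In $(ii)$ we exclude the zeros and poles of $R$.
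\end{theorem}

Both theorems are special cases of our main result. For $c\in\Z$ and a Laurent polynomial $\tau(u)$, put
\[P(\tau,c)=\begin{pmatrix}0&-u^c\\1&\tau\end{pmatrix}.\]
If $\tau\in\bar\F_p[u^{\pm1}]$, this matrix defines an \'etale $\varphi$-module, and so a semisimple representation $\bar\rho(\tau,c)$ of $G_K$. Every two-dimensional semisimple representation with determinant $\omega^a$ has this form (Lemma~\ref{lem:modp}).

Let $W\subset\bar\Q_p$ be the ring of Witt vectors of a finite field, and let $\Lambda=W[T^{\pm1},Y^{\pm1}]$. Given $K$ and $\alpha$, we always evaluate elements of $\Lambda$ at
\[T=\pi,\qquad Y=\alpha^2.\]

\begin{theorem}[Universality]\label{thm:main}
Fix a type $a$, a real number $M$, and disjoint compact intervals $I_1,\dots,I_g\subset(0,\infty)$. For each $i$, fix an integer $c_i\equiv a\bmod(q-1)$ and elements $A_i\in\Lambda[u^{\pm1}]$ and $S_i\in\Lambda$. Put $\tau_i=\alpha A_i/S_i$.

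There is an $e_0$ with the following property. For every $e_0$-large pair $(K,k)$ of type $a$, there is a filtration $F$, defined over the field $L$ generated by $W$ and the conjugates of $K$, such that $D(\alpha,F)$ is admissible and
\[\bar V(\alpha,F)\simeq\bar\rho(\bar\tau_i,c_i)\]
whenever $v(\alpha)\in I_i$, $v(S_i)\le M$, and $\tau_i$ has integral coefficients.
\end{theorem}

This determines what is left of $(*)$ on a whole circle of given slope.

\begin{corollary}\label{cor}
Let $p$ be odd, $k=2$, and let $s>0$ be rational. Consider the pairs $(K,F)$ with $K$ tame of odd degree and $F$ defined over the Galois closure of $K$.
\begin{enumerate}
\item[$(i)$] There is a pair such that $\bar V(\alpha,F)$ is reducible for all $\alpha$ of valuation $s$ if and only if the denominator of $s$ is odd.
\item[$(ii)$] For every $s$, there is a pair such that $\bar V(\alpha,F)$ is reducible for some $\alpha$ of valuation $s$.
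\end{enumerate}
\end{corollary}

\begin{proof}
Part $(i)$ is Theorem~\ref{thm:odd} together with Lemma~\ref{lem:even}. For $(ii)$, write $s=l/m$ with $m$ even, not necessarily in lowest terms, and choose an integer $N>s$. Apply Theorem~\ref{thm:main} with $c_1>0$ and $\tau_1=\alpha(\alpha^m\pi^{-l}-1)\pi^{-N}$. If $v(\alpha^m\pi^{-l}-1)=N-s$, then $v(\alpha)=s$ and $\tau_1$ is a unit. Lemma~\ref{lem:modp} $(ii)$ now applies.
\end{proof}

\begin{remark}
The statement $(*)$ is our formulation; the published conjecture concerns only $\Q_p$. The number $e_0$ depends on the table. We therefore do not decide the conjecture over $\Q_p$, nor $(*)$ over fields of small ramification. Our results show that any proof of $(*)$ has to use a bound on the ramification.
\end{remark}

We close with the idea of the proof. In an eigenbasis of Frobenius, the Kisin module of $D(\alpha,F)$ is an extension of two modules of rank one, as in Colmez's theory of trianguline representations \cite{Col}. Its extension class is a series in $u$. First, we show that a small perturbation of $P(\tau,c)$ is such an extension, with class an affine function of $\tau/\alpha$. Second, multiplication of a class by $\alpha^{-2}$ has the same effect as a substitution on its exponents, as in Artin--Schreier theory. So a class which depends polynomially on $\alpha^{-2}$ can be replaced by one which does not depend on $\alpha$. Third, when $e$ is large, there are enough lines $F_\iota$ to realize any such fixed class with high precision. The first two steps are in Section~\ref{sec:tri} and the third is in Section~\ref{sec:fil}.

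\section{Preliminaries}

In this section $E$ denotes a finite extension of $\Q_p$ over which all the data are defined.

\subsection{Frobenius modules on annuli}

For $x=\sum x_iu^i$ and $r\ge0$, put $v_r(x)=\inf_i(v(x_i)+ir)$. For a matrix, take the minimum over the entries. Let $\phi$ be the $E$-linear substitution $u\mapsto u^q$, so that $v_r(\phi(x))=v_{qr}(x)$. We describe annuli by the range of $v(u)$, and all radii are rational.

A \emph{$\phi$-module} on $(0,qr]$ is a vector bundle $\M$ on this annulus, with an isomorphism $\phi^*\M\simeq\M$ over $(0,r]$. We say that $\M$ \emph{has matrix $P$ at $r$} if it has a basis over $[r,qr]$ in which this isomorphism, restricted to the circle $v(u)=r$, has matrix $P$. A change of basis $G$ replaces $P$ by
\[G*P=G^{-1}P\phi(G).\]

\begin{lemma}\label{lem:glue}
Two $\phi$-modules with the same matrix at $r$ are isomorphic.
\end{lemma}

\begin{proof}
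The bases give an isomorphism over $[r,qr]$. Its successive transports by Frobenius are isomorphisms over $[r/q^j,r/q^{j-1}]$ for $j\geq1$. The first transport agrees with the original map on $v(u)=r$, since the matrices are equal. By induction, consecutive maps agree on their common circle. These closed annuli form an admissible covering, so the maps glue. The resulting map commutes with Frobenius by construction.
\end{proof}

The next lemma is a variant of the successive approximation arguments of Kedlaya \cite[\S6.1]{Ked} and Bergdall--Levin \cite{BL}. We need its constants to be independent of $K$.

\begin{lemma}\label{lem:descent}
Let $H\ge0$ be an integer, and let $P_0\in\mathrm{GL}_2(E[u^{\pm1}])$ satisfy $v_r(P_0^{\pm1})\ge-Hr$. Suppose $\M$ has matrix $(1+X)P_0$ at $r$, with $v_r(X)>2Hr$. Then $\M$ has a basis over $(0,qr]$ in which Frobenius has matrix $(1+X')P_0$, where
\[v_t(X')\ge v_r(X)-2Hr\qquad\text{for }0\le t\le r.\]
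\end{lemma}

\begin{proof}
For a matrix $S$ of functions on the circle $v(u)=r$, write $S=S_++S_-$, where $S_+$ collects the terms of degree greater than $2H$. Put $\theta(S_+)=P_0\phi(S_+)P_0^{-1}$. Then
\[v_r(\theta(S_+))\ge v_r(S)+(q-1)(2H+1)r-2Hr\ge v_r(S)+r.\]
Hence $S\mapsto X+(1+X)\theta(S_+)-S_+S_-$ is a contraction of the ball $v_r(S)\ge v_r(X)$. Its fixed point satisfies
\[(1+X)(1+\theta(S_+))=(1+S_+)(1+S_-).\]
The matrix $G=1+S_+$ is invertible on $v(u)\ge r$, and $G*((1+X)P_0)=(1+S_-)P_0$.

Take $X'=S_-$. Its terms have degree at most $2H$, which gives the stated bound. In particular, $(1+X')P_0$ is invertible on $(0,r]$, and defines a $\phi$-module structure on the trivial bundle. This $\phi$-module is isomorphic to $\M$ by Lemma~\ref{lem:glue}.
\end{proof}

\subsection{Kisin modules}

Let $\mathcal E(u)$ be the Eisenstein polynomial of $\pi$ over $K_0$. Put
\[Q(u)=\prod_{j=0}^{f-1}\mathcal E^{\sigma_j}(u^{p^j}),\qquad n=\deg Q=e\,\frac{q-1}{p-1},\qquad r_0=\frac3{2q}.\]
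Then $Q(0)=\delta$ and $v(\delta)=ef\le n$. The zeros of $Q$ are simple and lie in the annulus $(r_0,qr_0)$. A zero $z$ of the $j$-th factor satisfies $z^{p^j}=\iota(\pi)$ for a unique $\iota$ above $\sigma_j$. We write $F_z=F_\iota$.

Kisin \cite[\S1.2]{Kis} attaches to an effective filtered $\varphi$-module $D$ a $\varphi$-module $\M(D)$ on the open unit disc. It is obtained by modifying the constant bundle $D$, according to the filtration, at the zeros of $\varphi^j(\mathcal E)$ for $j\ge0$. Near the boundary, its $f$ components are Frobenius pullbacks of each other. So there it is determined by the component $\M$ above $\sigma_0$, together with $\phi=\varphi^f$. For $D=D(\alpha,F)$, the definition gives the following description.

\begin{quote}
On $v(u)>1/q$, the bundle $\M$ equals the constant bundle $D_0$ away from the zeros of $Q$. At a zero $z$ it is generated by $D_0$ and $(u-z)^{-h}F_z$. Frobenius is induced by $\diag(\alpha,\delta^h/\alpha)$, and is an isomorphism over $(0,r_0]$.
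\end{quote}

Let $K_\infty$ be generated by a compatible system of $p$-power roots of $\pi$. We use Fontaine's anti-equivalence between \'etale $\varphi$-modules and representations of $G_{K_\infty}$ \cite{Fon}, and three further results.
\begin{enumerate}
\item $D$ is admissible if and only if $\M(D)$ is pure of slope $0$ over the Robba ring \cite[Theorem 1.3.8]{Kis}.
\item In that case $\M(D)$ descends to a module $\mathfrak M$ of finite height over $\mathcal O_{K_0}[[u]]$. The \'etale $\varphi$-module of $\mathfrak M$ corresponds to a $G_{K_\infty}$-stable lattice in the representation $V$ with $D_{\rm cris}(V^*)=D$ \cite[Lemma 1.3.13, Corollary 2.1.4, Proposition 2.1.5]{Kis}. See \cite[\S2]{BL} for the version with coefficients.
\item Base change from the bounded Robba ring to the Robba ring is fully faithful on $\varphi$-modules which are pure of slope $0$ \cite[Theorem 6.3.3]{Ked}.
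\end{enumerate}

Semisimple mod $p$ representations are tame, and $G_{K_\infty}$ and $G_K$ have the same tame quotient. So a matrix in $\mathrm{GL}_2(\bar\F_p[u^{\pm1}])$, viewed as a matrix of $\phi$, determines a semisimple representation of $G_K$. For $P(\tau,c)$, this is the representation $\bar\rho(\tau,c)$ of the introduction.

\begin{lemma}\label{lem:read}
Let $\tau\in\mathcal O_E[u^{\pm1}]$ and $r\le r_0$. Suppose that $\M$ satisfies the hypotheses of Lemma~\ref{lem:descent} at $r$, with $P_0=P(\tau,c)$. Then $D(\alpha,F)$ is admissible and $\bar V(\alpha,F)\simeq\bar\rho(\bar\tau,c)$.
\end{lemma}

\begin{proof}
The matrix $(1+X')P_0$ is invertible over the integral subring of the Robba ring, and its reduction is $P(\bar\tau,c)$. So $\M(D)$ has slope $0$, and $D$ is admissible by (1). By (3), the $\varphi$-module defined by this matrix over the bounded Robba ring is isomorphic to the one defined by $\mathfrak M$. By (2), $V(\alpha,F)$ then has a $G_{K_\infty}$-stable lattice whose reduction corresponds to $P(\bar\tau,c)$. The Brauer--Nesbitt theorem finishes the proof.
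\end{proof}

\subsection{Companion matrices mod $p$}

\begin{lemma}\label{lem:modp}
Let $c,j\in\Z$ and $\lambda\in\bar\F_p^\times$.
\begin{enumerate}
\item[$(i)$] If $q+1\nmid c$, then $\bar\rho(0,c)\simeq\ind(\omega_2^c)$.
\item[$(ii)$] If $qc>(q+1)j$, then $\bar\rho(\lambda u^j,c)\simeq\mu_\lambda\,\omega^{c-j}\oplus\mu_{\lambda^{-1}}\,\omega^j$.
\end{enumerate}
\end{lemma}

\begin{proof}
A module of rank one with Frobenius $\lambda u^j(1+O(u))$ corresponds to $\mu_{\lambda^{-1}}\omega^j$. In particular $\det\bar\rho(\tau,c)=\omega^c$. Let $x,y$ be the standard basis, so that $\phi x=y$ and $\phi y=-u^cx+\tau y$.

If $\tau=0$, then $\phi^2$ has matrix $\diag(-u^c,-u^{qc})$. This gives the inertial characters in $(i)$.

In $(ii)$, the map $w\mapsto-u^c/(\lambda u^j+\phi(w))$ preserves the set of series of order at least $c-j$. It raises the order of differences by at least $qc-(q+1)j>0$, so it has a fixed point $w$. Then $\phi(y+wx)=(\lambda u^j+\phi(w))(y+wx)$, and $\phi(w)$ has order greater than $j$. This gives one character, and the determinant gives the other.
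\end{proof}

\section{Triangular modules}\label{sec:tri}

Fix the type $a$. For a Laurent polynomial $B$, put
\[U(B)=\begin{pmatrix}\alpha&B\\0&\alpha^{-1}u^a\end{pmatrix}.\]
For a Laurent polynomial $w$ and a non-zero constant $\xi$, we have
\begin{equation}\label{eq:gauge}
\begin{pmatrix}1&-\alpha^{-1}w\\0&1\end{pmatrix}*U(B)=U\bigl(B-\phi(w)+\alpha^{-2}u^aw\bigr),\qquad
\diag(1,\xi)*U(B)=U(\xi B).
\end{equation}

\subsection{Perturbing a companion matrix}

The following identity makes a companion matrix triangular, with prescribed eigenvalue $\alpha$, at the cost of an error which is small on a suitable circle.

\begin{lemma}\label{lem:perturb}
Let $c=a+(q-1)c'$ and $d=(q-1)d'$, with $c',d'\in\Z$ and $d'>0$. Put $J=q((q+1)d'+c')$, $\epsilon_1=\alpha u^{-d}$, $\epsilon_2=\alpha^{-1}u^{qd}$, and
\[P'=\begin{pmatrix}1&\epsilon_1\\0&1\end{pmatrix}P(\tau,c)\begin{pmatrix}1&0\\-\epsilon_2&1\end{pmatrix},\qquad
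G=\begin{pmatrix}u^{qd'}\epsilon_1&u^{-qd'-c'}\\u^{qd'}&0\end{pmatrix}.\]
\begin{enumerate}
\item[$(i)$] We have $G*P'=U\bigl(u^{-J}(1-\alpha^{-1}\tau u^{qd})\bigr)$.
\item[$(ii)$] Suppose that $v(\alpha)>0$, $r=2v(\alpha)/(3d)$ and $v_r(P(\tau,c)^{\pm1})\ge-Hr$. Then
\[v_r\bigl(P'P(\tau,c)^{-1}-1\bigr)\ge(d/2-2H)r.\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\phi$ act on the basis $x,y$ through $P'$, and put $y'=y+\epsilon_1x$. Multiplying out gives
\[\phi x=\epsilon_2u^cx+(1-\epsilon_2\tau)y',\qquad \phi y=-u^cx+\tau y'.\]
Since $\phi(\epsilon_1)=\epsilon_2^{-1}$, we get $\phi y'=\phi y+\epsilon_2^{-1}\phi x=\epsilon_2^{-1}y'$. The columns of $G$ are $f_1=u^{qd'}y'$ and $f_2=u^{-qd'-c'}x$. They satisfy
\[\phi f_1=\alpha f_1,\qquad\phi f_2=u^{-J}(1-\epsilon_2\tau)f_1+\alpha^{-1}u^af_2,\]
which proves $(i)$. For $(ii)$, note that $v_r(\epsilon_1)=dr/2$ and $v_r(\epsilon_2)=(q-\frac32)dr\ge dr/2$.
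\end{proof}

\subsection{Removing the dependence on $\alpha$}

Put $\kappa(i)=q(i-a)$. This map sends negative integers to negative multiples of $q$. Define a $W[T^{\pm1}]$-linear map
\[W[T^{\pm1},Y^{-1},u^{\pm1}]\longrightarrow W[T^{\pm1},u^{\pm1}],\quad B\mapsto B^\sharp,\qquad (Y^{-j}u^i)^\sharp=u^{\kappa^j(i)}.\]

\begin{lemma}\label{lem:sharp}
For each $B$ there is a $w\in\Lambda[u^{\pm1}]$ such that, for all $K$ and $\alpha$,
\[\begin{pmatrix}1&-\alpha^{-1}w\\0&1\end{pmatrix}*U(B^\sharp)=U(B).\]
\end{lemma}

\begin{proof}
Let $\partial w=\phi(w)-Y^{-1}u^aw$. For $j\ge1$ we have
\[\partial(Y^{1-j}u^{i-a})=Y^{1-j}u^{\kappa(i)}-Y^{-j}u^i.\]
By induction on $j$ and linearity, $B^\sharp-B=\partial w$ for some $w$. Now use \eqref{eq:gauge}.
\end{proof}

\section{Construction of the filtration}\label{sec:fil}

In this section we realize a class which is independent of $\alpha$.

\begin{theorem}\label{thm:fil}
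Let $B_0\in u^{-q}W[T^{\pm1}][u^{-q}]$, and let $I\subset(0,\infty)$ be compact. There are constants $e_0$ and $C$ with the following property. For every $e_0$-large pair of type $a$, there is a filtration $F$ defined over $L$ such that, whenever $v(\alpha)\in I$, the module $\M$ has a basis over $(0,qr_0]$ in which Frobenius has matrix $(1+X')U(B_0)$, with
\[v_t(X')\ge e/4-C\qquad\text{for }0\le t\le r_0.\]
\end{theorem}

Throughout the proof, $O(1)$ denotes a quantity bounded in terms of $q$, $B_0$ and $I$ only. Note that $v_{r_0}(B_0)$ and $v_{qr_0}(B_0)$ are at least $-O(1)$, because $v(\pi)=1$ and $W$ consists of integral elements.

Write $hn=(q-1)\nu+a$. Write $\mathcal E=u^e+\mathcal E(0)\varepsilon$ with $\varepsilon\in1+u\mathcal O_{K_0}[u]$, and put
\[\eta=\prod_{j=0}^{f-1}\varepsilon^{\sigma_j}(u^{p^j}),\qquad\gamma=\prod_{j\ge1}\phi^j(\eta)\in1+u^q\mathcal O_{K_0}[[u^q]].\]
For $0\le j<f$ we have $e-ep^jr_0\ge e/4$ and $ep^jqr_0-e\ge e/2$. Since $\gamma=\phi(\eta)\phi(\gamma)$, it follows that
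\begin{equation}\label{eq:Q}
v_{r_0}(Q/u^n-1)\ge e/4,\qquad v_{r_0}(\rho-1)\ge e/2,\quad\text{where }\rho=\frac{\delta\gamma}{\phi(\gamma Q)}.
\end{equation}

We will construct a Laurent series $b$ in $u^q$, with coefficients in $L$ and convergent on the punctured open unit disc, such that:
\begin{enumerate}
\item[(a)] $b\equiv b(z)\bmod(u-z)^h$ at every zero $z$ of $Q$;
\item[(b)] $v_{r_0}(u^{-q\nu}\gamma^{-h}b+B_0)\ge e/4-O(1)$;
\item[(c)] $v_{r_0}(\delta^{-h}u^{-q\nu}\phi(b))\ge e/2-O(1)$.
\end{enumerate}

\subsection{The case (A)}

Here $h=1$, so (a) is automatic. Take $b=-u^{q\nu}\gamma B_0$, which satisfies (b). Since $qr_0=3/2$ and $n\ge ef$, the left side of (c) is at least
\[-ef+\tfrac32(q-1)\nu-O(1)=\tfrac32n-ef-O(1)\ge e/2-O(1).\]

\subsection{The case (B)}

Here $\gamma=1$, and $Q$ is a polynomial in $u^e$. Write
\[B_0=\sum_ib_iu^i,\qquad (Q/u^n)^{h-1}=\sum_{j\ge0}\beta_ju^{-ej},\qquad n_i=q\nu+i.\]
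As $e\mid n$, we have
\[(q-1)(n_i-ej)\equiv(q-1)i-qa\pmod e.\]
For the finitely many $i$ which occur, the right side is a negative integer independent of $K$, $k$ and $j$. Choose $e_0\ge f$ larger than the $p$-adic orders of these integers. Then the $n_i-ej$ are non-zero, and every ratio $n_i/(n_i-ej)$ is a $p$-adic unit. Put
\[b=-\sum_ib_i\sum_{j\ge0}\frac{n_i}{n_i-ej}\,\beta_j\,u^{n_i-ej}.\]
This is a Laurent polynomial in $u^q$, because $q$ divides $e$ and each $n_i$. Its derivative is given by
\[u\,\frac{db}{du}=-\Bigl(\sum_ib_in_iu^{n_i}\Bigr)(Q/u^n)^{h-1},\]
which proves (a).

Multiplying coefficients by units does not change $v_r$. The terms with $j=0$ add up to $-u^{q\nu}B_0$, so (b) follows from \eqref{eq:Q}. Finally, $v_{qr_0}(Q/u^n)=ef-\frac32n$. Hence the left side of (c) is at least
\[-hef+\tfrac32(q-1)\nu+(h-1)\bigl(ef-\tfrac32n\bigr)-O(1)=\tfrac32n-ef-O(1)\geq e/2-O(1).\]
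The weight has cancelled from this estimate, which is why $e_0$ does not depend on $k$.

\subsection{The matrix of Frobenius}

\begin{proof}[Proof of Theorem~\ref{thm:fil}]
For $\iota$ above $\sigma_j$, choose $z$ with $z^{p^j}=\iota(\pi)$, and set
\[F_\iota=\langle e_2+b(z)e_1\rangle.\]
Since $b$ is a series in $u^q$, the value $b(z)$ is independent of the choice of $z$ and lies in $L$. The filtration $F$ does not involve $\alpha$.

By (a), a basis of $\M$ over $[r_0,qr_0]$ is
\[f_1=\alpha^{-1}e_1,\qquad f_2=u^{-\nu}(\gamma Q)^{-h}(e_2+be_1).\]
We have $\phi f_1=\alpha f_1$. Using $\phi e_2=\delta^h\alpha^{-1}e_2$ and $e_2=u^\nu(\gamma Q)^hf_2-be_1$, we find
\[\phi f_2=\rho^h\Bigl(u^{-q\nu}\gamma^{-h}\bigl(\alpha^2\delta^{-h}\phi(b)-b\bigr)f_1+\alpha^{-1}u^a(Q/u^n)^hf_2\Bigr).\]
By \eqref{eq:Q}, (b) and (c), the matrix of $\M$ at $r_0$ is $U(B_0)+Z$ with $v_{r_0}(Z)\ge e/4-O(1)$. Moreover $v_{r_0}(U(B_0)^{\pm1})\ge-O(1)$. So for $e_0$ large, Lemma~\ref{lem:descent} applies at $r_0$ with $P_0=U(B_0)$ and $H=O(1)$. This gives the required basis.
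\end{proof}

\section{The reductions}

\subsection{Universality}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We choose, in this order, integers $H$, $d$, $N$ and $e_0$. None of them depends on $K$, $k$ or $\alpha$.

Choose $H\geq0$ so that the matrices $u^HP(\tau_i,c_i)^{\pm1}$ contain no negative powers of $u$. This only involves the $c_i$ and the exponents of $u$ in the $A_i$. Whenever $\tau_i$ is integral, we then have $v_r(P(\tau_i,c_i)^{\pm1})\ge-Hr$ for all $r>0$.

For $d=(q-1)d'$, let $J_i$ be the integer which Lemma~\ref{lem:perturb} attaches to $c_i$ and $d$, and put
\[B_i=u^{-J_i}(S_i-A_iu^{qd})\in\Lambda[u^{\pm1}].\]
Both $-J_i$ and $qd-J_i$ tend to $-\infty$ as $d$ grows. Fix $d$ so large that $d>8H$, that $d\ge q\max\bigcup_iI_i$, and that every $B_i$ involves only negative powers of $u$.

We next separate the intervals. Order them from left to right, and choose rational numbers $s_i$ strictly between $I_i$ and $I_{i+1}$. For a sufficiently large and divisible integer $N_0$, define monomials $\chi_i\in\Lambda$ by $\chi_1=1$ and $\chi_{i+1}/\chi_i=T^{2N_0s_i}Y^{-N_0}$. This ratio has valuation $2N_0(s_i-v(\alpha))$. Hence
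\begin{equation}\label{eq:chi}
v(\chi_j/\chi_i)\ge1\qquad\text{if }v(\alpha)\in I_i\text{ and }j\ne i.
\end{equation}
For an integer $N\ge1$, put
\[B=Y^{-N'}\sum_{j=1}^g\chi_j^NB_j,\]
with $N'$ so large that only negative powers of $Y$ occur. Then $B^\sharp\in u^{-q}W[T^{\pm1}][u^{-q}]$. Let $F$ be the filtration which Theorem~\ref{thm:fil} attaches to $B_0=B^\sharp$ and $I=\bigcup_iI_i$.

Let $\alpha$ satisfy the hypotheses for the index $i$, and put $P=P(\tau_i,c_i)$. Put $r=2v(\alpha)/(3d)$, so that $r<r_0$. We begin with the matrix $(1+X')U(B^\sharp)$ of Theorem~\ref{thm:fil}, and make three changes of basis.
\begin{itemize}
\item The first is that of Lemma~\ref{lem:sharp}. It turns $U(B^\sharp)$ into $U(B)$.
\item The second is $\diag(1,Y^{N'}\chi_i^{-N}S_i^{-1})$. By \eqref{eq:gauge}, it turns $U(B)$ into
\[U\Bigl(u^{-J_i}(1-\alpha^{-1}\tau_iu^{qd})+\sum_{j\ne i}(\chi_j/\chi_i)^NB_j/S_i\Bigr).\]
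\item The third is $G^{-1}$, with $G$ as in Lemma~\ref{lem:perturb}. It turns the last matrix into $P'+Z$, where $Z$ comes from the sum over $j\ne i$.
\end{itemize}
The matrix $G$ and the $B_j$ do not depend on $N$. So \eqref{eq:chi} and $v(S_i)\le M$ give $v_r(Z)\ge N-C_1$, with $C_1$ independent of $N$, $K$, $k$ and $\alpha$.

Let $G_0$ be the product of the three changes of basis. The entries of $G_0^{\pm1}$ are fixed polynomials over $W$ in $u^{\pm1}$, $\pi^{\pm1}$, $\alpha^{\pm1}$ and $S_i^{-1}$. Hence $v_r(G_0^{\pm1})$ is bounded below independently of $K$, $k$ and $\alpha$. The new matrix of $\M$ at $r$ is
\[(1+G_0^{-1}X'G_0)(P'+Z)=(1+X)P.\]
Here $1+X$ is a product of the two factors $1+G_0^{-1}X'G_0$ and $P'P^{-1}+ZP^{-1}$. By Lemma~\ref{lem:perturb} $(ii)$ and Theorem~\ref{thm:fil},
\begin{align*}
v_r(P'P^{-1}-1)&\ge(d/2-2H)r>2Hr,\\
v_r(ZP^{-1})&\ge N-C_1-Hr,\\
v_r(G_0^{-1}X'G_0)&\ge e/4-C_2(N),
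\end{align*}
with $C_2(N)$ independent of $K$, $k$ and $\alpha$. Fix $N>C_1+3Hr_0$. Then take $e_0$ large enough for Theorem~\ref{thm:fil}, and such that $e_0/4>C_2(N)+2Hr_0$. We get $v_r(X)>2Hr$, and Lemma~\ref{lem:read} completes the proof.
\end{proof}

\subsection{Odd denominators}

\begin{proof}[Proof of Theorems~\ref{thm:table} and \ref{thm:odd}]
We apply Theorem~\ref{thm:main} with $M=0$. For an entry of kind $(i)$, take $A_i=0$, $S_i=1$ and $c_i=c$, and use Lemma~\ref{lem:modp} $(i)$.

For an entry of kind $(ii)$, write $R(t)=t\,\bar R_1(t^2)/\bar R_2(t^2)$, where $\bar R_1$ and $\bar R_2$ are coprime polynomials. Choose $W$ large enough that they lift to polynomials $R_1,R_2$ over $W$. Since $m$ is odd, we may take
\[A_i=T^{-l}Y^{(m-1)/2}R_1(T^{-2l}Y^m)\,u^j,\qquad S_i=R_2(T^{-2l}Y^m).\]
Choose $c_i\equiv a\bmod(q-1)$ with $qc_i>(q+1)j$. If $v(\alpha)=l/m$ and $t$ is not a zero or pole of $R$, then $v(S_i)=0$ and $\bar\tau_i=R(t)u^j$. Lemma~\ref{lem:modp} $(ii)$ gives Theorem~\ref{thm:table}.

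Theorem~\ref{thm:odd} is the case $g=1$, $R(t)=t$, $j=0$ and $W=\Z_p$, applied to each of the finitely many types.
\end{proof}

\begin{remark}
The counterexamples are explicit. Let $f=1$, $k=2$ and $\pi^e=-p$, with $e$ large. Take $\tau=\pi^l\alpha^{-m}$ and $c>0$, and let $d$, $J$ and $\nu$ be as above. The factor $Y^{-N'}$ can be omitted, because $p\mid J$. The construction then gives the two-term filtration
\[F_\iota=\bigl\langle e_2+\bigl(\pi^l\,\iota(\pi)^{n_2}-\iota(\pi)^{n_1}\bigr)e_1\bigr\rangle,\qquad n_1=p\nu-J,\quad n_2=p\nu+\kappa^{(m+1)/2}(pd-J).\]
Its reduction is reducible on the whole circle $v(\alpha)=l/m$.
\end{remark}

\subsection{Even denominators}

It remains to see that the parity of $m$ matters. The argument is the standard one for inner twists, and we include it for completeness.

\begin{lemma}\label{lem:even}
Suppose that $p$ and $h[K:\Q_p]$ are odd, that $F$ is defined over a finite extension $L$ of $\Q_p$, and that $s$ has even order in $\Q/v(L^\times)$. Then there is an $\alpha$ with $v(\alpha)=s$ such that $\bar V(\alpha,F)$ is irreducible if $D(\alpha,F)$ is admissible.
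\end{lemma}

\begin{proof}
Let $\varpi$ be a uniformizer of $L$, and write $s=v(\varpi)l/m$ with $m$ even and $l$ odd. Choose $\xi$ with $\xi^m=\varpi$, and put $\alpha=\xi^l$. The polynomial $X^m-\varpi$ is irreducible over the maximal unramified extension of $L$. So some element $\sigma$ of the inertia group of $L$ sends $\xi$ to $-\xi$.

Applied to coefficients, $\sigma$ fixes $F$ and $\delta$, and so takes $V(\alpha,F)$ to $V(-\alpha,F)$. It does not change the reduction. By \eqref{eq:sym}, $\bar V(\alpha,F)$ is therefore invariant under twisting by $\mu_{-1}$. If it were reducible, it would be $\chi\oplus\chi\mu_{-1}$ for some character $\chi$, and then $a$ would be even. But $a\equiv hef\equiv1\bmod2$.
\end{proof}

\end{document}
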